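\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{{\mathbb Z}} \def\Q{{\mathbb Q}} \def\R{{\mathbb R}}
\def\C{{\mathbb C}} \def\A{{\mathbb A}} \def\K{{\mathbf K}}
\def\fg{{\mathfrak g}} \def\fu{{\mathfrak u}} \def\fz{{\mathfrak z}}
\def\ep{\varepsilon} \def\bs{\backslash} \def\sw{{\mathsf w}}
\DeclareMathOperator{\Ad}{Ad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{df}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Rankin--Selberg method for quaternionic modular forms]
{A Dirichlet series of Rankin--Selberg type associated with quaternionic
modular forms on $F_4$, $E_6$, $E_7$ and $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact exponent of growth of the mean square of the Fourier
coefficients of quaternionic cusp forms on the exceptional groups of rank
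four, for every weight and level. This improves the Hecke bound. We also
prove for these forms the analogue of Kohnen's Ramanujan--Petersson conjecture
on Petersson norms of Fourier--Jacobi coefficients. The usual Rankin--Selberg
method controls only the sum of all these norms, whereas the Fourier
coefficients make up the single term of index zero. We isolate one term by
unfolding along two parabolic subgroups and passing to the shortest vector of
a lattice of rank two.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This paper determines the average size of the Fourier coefficients of
\textit{quaternionic} cusp forms, and gives the optimal bound for each of
their Fourier--Jacobi coefficients.

For a Siegel cusp form of weight $k$ the Rankin--Selberg method can be used in
two ways. Along the Siegel parabolic subgroup, whose unipotent radical is
abelian, it gives the mean square of the Fourier coefficients
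(cf.~\cite{BoRa}). Along the Klingen parabolic subgroup, whose unipotent
radical is a Heisenberg group, it gives the series
$\sum_m\langle\phi_m,\phi_m\rangle m^{-s}$ of Kohnen and Skoruppa~\cite{KoSk},
formed with the Fourier--Jacobi coefficients $\phi_m$. Katsurada and
Kawamura~\cite{KaKa} evaluated this series for Ikeda lifts, and
Hayashida~\cite{Ha} treated Ikeda lifts of half-integral weight. The series
shows that $\langle\phi_m,\phi_m\rangle$ has size $m^{k-1}$ on average.
Kohnen~\cite{Ko} conjectured that each term satisfies
\begin{equation}\label{eq:kohnen}
 \langle\phi_m,\phi_m\rangle\ll m^{k-1+\ep}.
\end{equation}
For Ikeda lifts this is proved in~\cite{KuPa}. For general forms of degree two,
Wang and Yi~\cite{WaYi} recently obtained the exponent $k-\frac23+\ep$.

For the quaternionic modular forms of Gross--Wallach~\cite{GrWa},
Gan--Gross--Savin~\cite{GGS} and Pollack~\cite{Po1}, the Fourier coefficients
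themselves are taken along a Heisenberg group. Together they form the
Fourier--Jacobi coefficient of index $0$. Hence even their mean square is a
question about one term, of the same kind as~\eqref{eq:kohnen}.

Let $G$ be a simply connected quaternionic group over $\Q$ of rational rank
four and of type $F_4$, $E_6$, $E_7$ or $E_8$. Let $\varphi\neq0$ be a
quaternionic cusp form on $G$ of weight $\ell\geq1$ and of any level. Its
Fourier coefficients $c_w$ are functions on $G(\A_f)$. They are indexed by the
positive definite vectors $w$ of a rational vector space $W$, which has
dimension $14$, $20$, $32$ or $56$ and carries a quartic form $q$. We put
\[
 A(w):=\int_{\K_f}|c_w(k)|^2\,dk,\qquad
 D(s,\varphi):=\sum_{w>0\bmod\Gamma}\frac{A(w)}{\#\Gamma_w\,|q(w)|^s}.
\]
Here $\K_f$ is a maximal compact subgroup of $G(\A_f)$, so that
$A(w)=|c_w(1)|^2$ in level one. The group $\Gamma$ is an arithmetic group
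acting on $W$, and $\Gamma_w$ is the stabilizer of $w$. (See
\S\ref{s:notation} for the definitions.) Our main result is the following.

\begin{theorem}\label{th:main}
Let $\varphi$ be as above and let $\|\cdot\|$ be a norm on $W(\R)$.
\begin{enumerate}
\item As $T\to\infty$ we have
\[
 \sum_{\|w\|\leq T}A(w)=T^{4\ell+2+o(1)}.
\]
\item The series $D(s,\varphi)$ converges for $\mathrm{Re}(s)>\ell+\frac12$.
If $4\ell+2>\dim W$, then its abscissa of convergence is exactly
$\ell+\frac12$.
\item For every $g_f\in G(\A_f)$ and $\ep>0$ we have
$c_w(g_f)\ll|q(w)|^{\frac\ell2+\frac14+\ep}$.
\end{enumerate}
\end{theorem}

The closest earlier result in the literature known to us is the Hecke bound,
proved for $G_2$ in~\cite[Proposition 8.6]{GGS} and for $D_4$
in~\cite[Proposition 5.8]{Mc}. For our groups that argument gives the upper
bound $T^{4\ell+4}$ in (1) and the exponent $\frac\ell2+\frac12$ in (3).

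The upper bounds in Theorem~\ref{th:main} correspond to the index $m=0$ in the
next theorem. We write $\langle\varphi_m,\varphi_m\rangle_T$ for the square of
the Petersson norm of the $m$-th Fourier--Jacobi coefficient, averaged over
the region where the closed orbits of the center of the Heisenberg group have
length between $T$ and $2T$ (Definition~\ref{df:norm}).

\begin{theorem}\label{th:FJ}
For every $\ep>0$ we have
\[
 \langle\varphi_m,\varphi_m\rangle_T\ll_{\varphi,\ep}T^{-1+\ep}
\]
uniformly for $m\in\Q$ and $T\geq1$. The exponent $-1$ cannot be lowered.
\end{theorem}

For a Siegel cusp form the same quantity at $T=m$ is a constant multiple of
$m^{-k}\langle\phi_m,\phi_m\rangle$. Thus Theorem~\ref{th:FJ} is the exact
analogue of~\eqref{eq:kohnen}.

The proof rests on an abelian unipotent group $U$ of dimension three, which
contains the center of the Heisenberg group and on which $SL_3$ acts. The term
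$m=0$ counts the vectors in the kernels of the characters of $U$, and this
count is governed by the shortest vector of each kernel. If that vector has
the expected length, an ordinary Rankin--Selberg integral gives the bound. If
it is much shorter, we regard it as the center of another Heisenberg group,
and we recover the original integral multiplied by a small constant.

The expansion along $U$ is modeled on the mirabolic expansion for $GL_n$
(cf.~\cite{JaSh}). Pollack~\cite{Po2} has played several parabolic subgroups
of these groups against each other, by reduction theory, to obtain polynomial
bounds for formal Fourier coefficients.

We remark on what is not proved. We obtain neither an asymptotic formula in
Theorem~\ref{th:main}(1) nor a continuation of $D(s,\varphi)$. A group like
$U$ does not exist in $G_2$ or in the symplectic groups, so we prove nothing
about~\eqref{eq:kohnen} itself.

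The sections are arranged as follows. In \S\ref{s:notation} we fix notation
and state the results that we quote. In \S\ref{s:positive} we show that
$\varphi$ has no constant term along $U$. In \S\ref{s:count} we count rational
points on a flag variety, uniformly in the cusp. In \S\ref{s:RS} we prove the
key inequality, and in \S\ref{s:lower} a matching lower bound. The two
theorems are deduced in \S\ref{s:proof}.

\section{Notation and definitions}\label{s:notation}

We write $\A=\R\times\A_f$ for the adeles of $\Q$ and $\psi$ for the standard
character of $\Q\bs\A$. For an algebraic group $X$ we put
$[X]:=X(\Q)\bs X(\A)$; this has volume $1$ if $X$ is unipotent. Implied
constants may depend on $G$, on $\varphi$ and on the small parameters $\ep$
and $\eta$.

\subsection{The groups}
We follow~\cite{Po1} and~\cite[\S2]{Po2}. Let $C$ be a positive definite
composition algebra over $\Q$ of dimension $n\in\{1,2,4,8\}$, and put
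\[
 \kappa:=\tfrac12(3n+2).
\]
Let $J$ be the space of Hermitian $3\times3$ matrices over $C$, with norm
$N_J$, adjoint $\#$ and trace pairing $(\ ,\ )$. The space
$W=\Q\oplus J\oplus J\oplus\Q$ carries Freudenthal's quartic form $q$ and the
symplectic form
\[
 \langle w,w'\rangle=w_0w_3'-(w_1,w_2')+(w_2,w_1')-w_3w_0'.
\]

Let $G$ be the simply connected group with Lie algebra $\fg=\fg(J)$. Its
relative root system, over $\Q$ and over $\R$, is of type $F_4$. Long roots
have multiplicity $1$ and short roots have multiplicity $n$. We number the
simple roots so that $\alpha_1,\alpha_2$ are long and the highest root is
$\gamma=2\alpha_1+3\alpha_2+4\alpha_3+2\alpha_4$.

\subsection{Two parabolic subgroups}\label{ss:parabolic}
Let $P=MN$ be the standard maximal parabolic subgroup which omits $\alpha_1$.
Then $N$ is a Heisenberg group, its center $Z$ is the root group of $\gamma$,
and $N/Z\cong W$. The group $P$ is the stabilizer of $\fz:=\mathrm{Lie}(Z)$.
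It acts on $\fz$ by a character $\nu$, which is also the similitude factor of
$M$ on $W$. The set $\{q\neq0\}$ in $W(\C)$ is a single $M(\C)$-orbit.

We put $M^1:=\ker(\nu|_M)$ and $P^1:=M^1N$. The group $M^1$ is simply
connected and of relative type $C_3$. We write its simple roots as
\[
 \alpha_4=e_1-e_2,\qquad\alpha_3=e_2-e_3,\qquad\alpha_2=2e_3 .
\]
For $t>0$ the element $a_t:=\gamma^\vee(t^{-1/2})$ is central in $M(\R)$. It
acts on $W$ by $t^{-1/2}$, and $\nu(a_t)=t^{-1}$.

Let $Q$ be the standard maximal parabolic subgroup which omits $\alpha_3$. (It
is not the group called $Q$ in~\cite{Po2}.) Exactly three roots contain
$\alpha_3$ with coefficient $4$, namely the long roots
\[
 \gamma,\qquad \gamma-\alpha_1=\tfrac\gamma2+e_1+e_2+e_3,\qquad
 \gamma-\alpha_1-\alpha_2=\tfrac\gamma2+e_1+e_2-e_3 .
\]
Their root groups generate an abelian normal subgroup $U$ of $Q$, and
$Z\subset U\subset N$. We put $\fu:=\mathrm{Lie}(U)$. We choose the positive
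roots so that $\fu/\fz\subset W$ is spanned by $(0,0,0,1)$ and $(0,0,E,0)$,
where $E\in J$ is a diagonal idempotent of rank one.

The group $SL_3\subset Q$ with simple roots $\alpha_1,\alpha_2$ acts on $\fu$
as $SL(\fu)$. Hence $Q(\Q)$ is transitive on the rational lines of $\fu$, and
the stabilizer of $\fz$ is $P_0:=P\cap Q$.

\subsection{Heights}
Let $\K_\infty\subset G(\R)$ be the maximal compact subgroup of~\cite{Po1}.
Let $\K_f=\prod_p\K_p$ be an open product of special maximal compact
subgroups, each attached to an apartment of a torus containing our maximal
$\Q$-split torus. We put $\K:=\K_\infty\K_f$ and $\Gamma:=M^1(\Q)\cap\K_f$.
Compact groups have volume $1$.

Fix a $\K_\infty$-invariant Euclidean norm on $\fg(\R)$ and a $\K_f$-stable
open compact subgroup $\hat\Lambda$ of $\fg(\A_f)$. Each $g\in G(\A)$ defines
a lattice with a Euclidean norm:
\[
 \Lambda_g:=\fg(\Q)\cap\Ad(g_f)\hat\Lambda,\qquad
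 |x|_g:=|\Ad(g_\infty)^{-1}x|.
\]
We define
\[
 t(g):=\mathrm{covol}(\Lambda_g\cap\fz),\qquad
 V(g):=\mathrm{covol}(\Lambda_g\cap\fu),\qquad H(g):=V(g)\,t(g)^{-2},
\]
and we scale the norm so that $t(1)=1$. These functions are right
$\K$-invariant. They change by bounded factors under right translation by a
compact set. Under left translation by $P(\A)$, $Q(\A)$ and $P_0(\A)$
respectively, they are multiplied by the inverse absolute values of the
characters $\gamma$, $2\gamma+\varpi$ and $\varpi$, where
$\varpi:=2e_1+2e_2$.

The sums of the roots, with multiplicity, in the unipotent radicals of $P$ and
of $Q\cap M$ are $(2\kappa+3)\gamma$ and $\kappa\varpi$. The radical of $Q$
arises from that of $P_0$ by omitting $\alpha_1$ and $\alpha_1+\alpha_2$,
whose sum is $\gamma-\varpi$. So the modulus characters of $P$, $P_0$ and $Q$
are proportional to
\[
 t^{-2\kappa-3},\qquad t^{-3}V^{-\kappa},\qquad V^{-\kappa-1}.
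\]
We have $P=P^1\rtimes\alpha_1^\vee(\mathbb G_m)$, and $M^1$ satisfies strong
approximation. Therefore, with suitable Haar measures,
\begin{equation}\label{eq:measure}
 \int_{P(\Q)\bs G(\A)}F\,dg=\int_0^\infty\!\!\int_{\Gamma\bs M^1(\R)}
 \int_{\K}\int_{[N]}F(uya_tk)\,du\,dk\,dy\;t^{2\kappa+3}\,\frac{dt}t .
\end{equation}

We quote two facts.
\begin{itemize}
\item[(E1)] (Godement's criterion; see~\cite[II.1.5]{MoWa}.) The Eisenstein
series formed from $V^{-b}$ over $Q(\Q)\bs G(\Q)$ converges for $b>\kappa+1$.
The one formed from $t^{-a}V^{-b}$ over $P_0(\Q)\bs G(\Q)$ converges for $a>3$
and $b>\kappa$. Both have moderate growth.
\item[(E2)] (Rational points on flag varieties~\cite{FMT}.) The number of
$\delta\in Q(\Q)\bs G(\Q)$ with $V(\delta)\leq X$ is $\asymp X^{\kappa+1}$ for
large $X$.
\end{itemize}

\subsection{Quaternionic modular forms}\label{ss:qmf}
Let $\mathcal H:=\{\tau\in J\otimes\C\mid\mathrm{Im}\,\tau>0\}$. We put
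$r(\tau):=(1,-\tau,\tau^\#,-N_J(\tau))$ and $r_0:=r(i1_3)$. Every $r(\tau)$
with $\tau\in\mathcal H$ is a scalar multiple of a vector in $M^1(\R)r_0$.

A vector $w\in W(\R)$ is \textit{positive definite}, written $w>0$, if
$q(w)\neq0$ and $\langle w,yr_0\rangle\neq0$ for all $y\in M(\R)$. The set of
these vectors is a finite union of open orbits of $\R_{>0}\times M^1(\R)$.

A quaternionic cusp form of weight $\ell$ is a cusp form
$\varphi:[G]\to\mathrm{Sym}^{2\ell}(\C^2)$ which is equivariant under
$\K_\infty$ and is annihilated by the Schmid operator $D_\ell$. We use a
$\K_\infty$-invariant Hermitian norm $|\cdot|$ on its values. Let $\varphi_Z$
be the constant term of $\varphi$ along $Z$, and let $\bar u\in W$ denote the
image of $u\in N$. By Pollack's theorem (\cite{Po1}, \cite[\S3.2]{Po2}) there
are locally constant functions $c_w$ such that
\begin{equation}\label{eq:fourier}
 \varphi_Z(ug)=\sum_{w\in W(\Q),\ w>0}\psi(\langle w,\bar u\rangle)\,
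 c_w(g_f)\,\mathcal W_{2\pi w}(g_\infty)\qquad(u\in N(\A)).
\end{equation}
For $y\in M(\R)$ the coordinates of $\mathcal W_w(y)$ in a fixed basis have
absolute values $|\nu(y)|^{\ell+1}K_v(|\langle w,yr_0\rangle|)$, where
$-\ell\leq v\leq\ell$ and $K_v$ is the Bessel function. Since
$0<K_v\leq K_\ell$, Parseval's identity gives
\begin{equation}\label{eq:parseval}
 \int_{\K}\int_{[N]}|\varphi_Z(uya_tk)|^2\,du\,dk\asymp
 t^{-2\ell-2}\sum_{w>0}A(w)\,
 K_\ell\Bigl(\frac{2\pi|\langle y^{-1}w,r_0\rangle|}{\sqrt t}\Bigr)^2
\end{equation}
for $y\in M^1(\R)$. The function $A$ is $\Gamma$-invariant and is supported on
a lattice.

\subsection{Fourier--Jacobi coefficients}
Let $x_0$ be a generator of $\Lambda_1\cap\fz$.

\begin{df}\label{df:norm}
For $m\in\Q$ and $T\geq1$ we put
\begin{align*}
 \varphi_m(g)&:=\int_{\Q\bs\A}\varphi(\exp(zx_0)g)\,\psi(-mz)\,dz,\\
 \langle\varphi_m,\varphi_m\rangle_T&:=\int_T^{2T}\!\!\int_{\K}\int_{[P^1]}
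 |\varphi_m(pa_tk)|^2\,dp\,dk\,\frac{dt}t .
\end{align*}
\end{df}

We also need the left $P(\Q)$-invariant function
\[
 \Phi_m(g):=\frac12\sum_x
 \Bigl|\int_{\Q\bs\A}\varphi(\exp(zx)g)\,\psi(-mz)\,dz\Bigr|^2,
\]
where $x$ runs over the two generators of $\Lambda_g\cap\fz$. We have
$\Phi_0=|\varphi_Z|^2$. For $g=pa_tk$ the generators are $\pm x_0$, so
\eqref{eq:measure} gives
\begin{equation}\label{eq:Phi}
 T^{2\kappa+3}\langle\varphi_m,\varphi_m\rangle_T\ll
 \int_{P(\Q)\bs G(\A)}\Phi_m\,1_{t\leq2T}\,dg .
\end{equation}

\section{Positive definite vectors}\label{s:positive}

In this section we collect the properties of positive definite vectors that
we need.

\begin{lemma}\label{lem:positive}
Let $w\in W(\R)$ be positive definite.
\begin{enumerate}
\item We have $|\langle w,r_0\rangle|\asymp\|w\|$, uniformly in $w$.
\item The linear form $\langle w,\cdot\rangle$ is not zero on $\fu/\fz$.
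\item The stabilizer of $w$ in $M^1(\R)$ is compact.
\end{enumerate}
\end{lemma}
\begin{proof}
The polynomial
\[
 p_w(\tau):=-\langle w,r(\tau)\rangle
 =w_0N_J(\tau)+(w_1,\tau^\#)+(w_2,\tau)+w_3
\]
has no zero on $\mathcal H$. By Hurwitz's theorem, a nonzero limit of such
polynomials has no zero on $\mathcal H$ either. Hence
$\langle\cdot,r_0\rangle$ does not vanish on the closure of the set of
positive definite unit vectors. This closure is compact, and (1) follows.

For (2) it suffices to show that $w_0=0$ implies $(w_1,E)\neq0$. Suppose
$w_0=0$. Then $(w_1,\tau^\#)$ is the limit of $c^{-2}p_w(c\tau)$ as
$c\to\infty$. So either $w_1=0$, or $(w_1,Y^\#)\neq0$ for every positive
definite $Y\in J\otimes\R$. The map $Y\mapsto Y^\#$ sends the positive cone
onto itself, and this cone is connected and self-dual. Therefore $w_1$ is
semi-definite. Since the condition $w>0$ is open, all elements near $w_1$ are
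semi-definite as well. Thus $w_1$ is definite, and $(w_1,E)\neq0$.

The $M^1$-orbit of $w$ is closed, so its stabilizer is reductive. If the real
stabilizer were not compact, it would contain a nontrivial split cocharacter.
After replacing $w$ by an $M^1(\R)$-translate we may assume that this
cocharacter is dominant. The weights $e_1+e_2\pm e_3$ of $\fu/\fz$ are
positive on it. Then $\langle w,\cdot\rangle$ vanishes on $\fu/\fz$, contrary
to (2). This proves (3).
\end{proof}

\begin{prop}\label{prop:constant}
The constant term of a quaternionic cusp form along $U$ is zero.
\end{prop}
\begin{proof}
Integrate \eqref{eq:fourier} over $[U]$ and apply
Lemma~\ref{lem:positive}(2).
\end{proof}

\section{Rational points on a flag variety of the Levi subgroup}\label{s:count}

For $g\in G(\A)$ and $Y\geq1$ we put
\[
 \mathcal N(g,Y):=\#\{\delta\in P_0(\Q)\bs P(\Q)\mid H(\delta g)\leq Y\},
 \qquad h(g):=\min_{\delta\in P(\Q)}H(\delta g).
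\]
The next lemma comes from the usual computation of the constant term of an
Eisenstein series, carried out one Bruhat cell at a time.

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item There is a constant $c_0$ such that $h(g)\leq c_0$ for all $g$.
\item For $\ep>0$ we have
$\mathcal N(g,Y)\ll Y^{\kappa+\ep}\,h(g)^{-\kappa+\frac14}$.
\item Every class in $\Gamma\bs M^1(\R)$ contains an element $y$ such that
$y^{\pm1}$ have operator norm $\ll h(y)^{-1}$ on $W(\R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The family $\{H(\delta g)\}_\delta$ is not changed if $g$ is multiplied by
$P(\Q)$, $N(\A)$ or $a_t$ on the left, or by $\K$ on the right. So we may take
$g=y\in M^1(\R)$ modulo $\Gamma$.

By reduction theory~\cite{Bo} we may write $y=\delta_0ay'$ in $M^1(\R)$. Here
$\delta_0$ lies in a finite subset of $M^1(\Q)$, the element $y'$ lies in a
compact set, and $a$ lies in the connected split torus with
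$a^{\alpha_i}\geq1$ for $i=2,3,4$. Up to bounded factors the families
$\{H(\delta y)\}$ and $\{H(\delta a)\}$ agree. In particular
\begin{equation}\label{eq:ha}
 h(y)\ll H(a)\ll a^{-\varpi}\leq1 .
\end{equation}
This gives (1). It also gives (3), because $a^{\pm1}$ have norm
$\ll a^{e_1+e_2+e_3}\leq a^\varpi$ on $W(\R)$.

We prove (2). The half sum of the positive roots of $M^1$ is
\[
 \rho=(2n+1)e_1+(n+1)e_2+e_3 .
\]
Put $\chi_s:=s\varpi-\rho$. The set $P_0(\Q)\bs P(\Q)$ is the union of the
cells $\sw N_\sw(\Q)$. Here $\sw$ runs over the elements of the Weyl group of
$M^1$ with $\sw^{-1}\alpha_2>0$ and $\sw^{-1}\alpha_4>0$, and $N_\sw$ is the
product of the positive root groups which $\sw$ makes negative.

If $u$ lies in a compact subset of $N_\sw(\A)$, then $a^{-1}ua$ stays in a
fixed compact set. Hence
\begin{equation}\label{eq:cell}
 \sum_{u\in N_\sw(\Q)}H(\sw ua)^{-s}\ll\int_{N_\sw(\A)}H(\sw ua)^{-s}\,du
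 =C_\sw(s)\,a^{\rho+\sw^{-1}\chi_s},
\end{equation}
where $C_\sw(s)$ is the integral at $a=1$. This intertwining integral is a
product of integrals of rank one, indexed by the set $S_\sw$ of positive roots
$\beta$ with $\sw^{-1}\beta<0$. It is finite if
$\langle\chi_s,\beta^\vee\rangle$ exceeds the multiplicity of $\beta$ for all
$\beta\in S_\sw$ (cf.~\cite[II.1.6]{MoWa}).

The set $S_\sw$ lies in the unipotent radical of $Q\cap M$. For the roots of
this radical we have the following values.
\[
\begin{array}{c|ccccccc}
 \beta&2e_1&2e_2&e_1+e_2&e_2-e_3&e_2+e_3&e_1-e_3&e_1+e_3\\ \hline
 \text{multiplicity}&1&1&n&n&n&n&n\\
 \langle\chi_\kappa,\beta^\vee\rangle&n+1&2n+1&3n+2&2n+2&2n&n+2&n\\
 \langle\varpi,\beta^\vee\rangle&2&2&4&2&2&2&2
\end{array}
\]

Suppose first that $e_1+e_3\notin S_\sw$, and take $s=\kappa-\frac14$. The
table shows that $C_\sw(s)$ is finite. A reduced expression for $\sw^{-1}$
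writes $\chi_s-\sw^{-1}\chi_s$ as a sum of simple roots with the positive
coefficients $\langle\chi_s,\beta^\vee\rangle$, $\beta\in S_\sw$. So
\eqref{eq:cell} is $\ll a^{\rho+\chi_s}=a^{s\varpi}$. The cell therefore
contributes $\ll(Ya^\varpi)^{\kappa-1/4}$ to $\mathcal N(y,Y)$.

Suppose next that $e_1+e_3\in S_\sw$. Then $\sw^{-1}$ makes all of $e_2-e_1$,
$e_1+e_3$ and $-2e_3$ negative. These three roots form a base, so $\sw^{-1}$
sends $(e_1,e_2,e_3)$ to $(-e_2,-e_1,e_3)$. Take $s=\kappa+\ep$. Then
$C_\sw(s)$ is finite and $\rho+\sw^{-1}\chi_s=-\ep\varpi$. This cell
contributes $\ll Y^{\kappa+\ep}$.

Adding the cells and using \eqref{eq:ha}, we obtain (2).
\end{proof}

\section{An inequality of Rankin--Selberg type}\label{s:RS}

In this section and the next, $\varphi$ may be any nonzero cusp form on $G$,
with values in a Hermitian space, whose constant term along $U$ is zero. We
recall that $\varphi$ and its derivatives are bounded and rapidly decreasing.

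\subsection{Expansion along $U$}
For a rational linear form $\xi$ on $\fu$ we put
\[
 \varphi^\xi(g):=\int_{[U]}\varphi(ug)\,\psi(-\xi(\log u))\,du .
\]
We have $\varphi^0=0$, and
$\varphi^\xi(\delta g)=\varphi^{\xi\circ\Ad(\delta)}(g)$ for $\delta\in Q(\Q)$.
For a function $F(g,\xi)\geq0$ with the same transformation rule we write
\[
 \int F\,d\mu:=\int_{Q(\Q)\bs G(\A)}\sum_{\xi\neq0}
 |\varphi^\xi(g)|^2F(g,\xi)\,dg .
\]
If $F$ is a function of $V(g)$ alone, then Parseval's identity shows that this
is the integral of $|\varphi|^2F$ over $Q(\Q)\bs G(\A)$. Consequently
\begin{equation}\label{eq:mu}
 \int V^{-b}\,d\mu<\infty\quad(b>\kappa+1),\qquad
 \mu(V\leq X)\asymp X^{\kappa+1}\quad(X\text{ large}).
\end{equation}
Indeed, the first claim follows from (E1). The set $\{V\leq X\}$ in
$Q(\Q)\bs G(\A)$ has volume proportional to $X^{\kappa+1}$, which gives the
upper bound in the second claim. The lower bound follows by folding to $[G]$
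and applying (E2) on a compact set of positive measure where $\varphi\neq0$.

For $\xi\neq0$ the lattice $\Lambda_g\cap\ker\xi\subset\fu$ has rank two. We
denote by $\lambda=\lambda(g,\xi)$ the length of its shortest nonzero vector.

\begin{lemma}\label{lem:unfold}
For $m\in\Q$ and any measurable $f\geq0$ on $\R_{>0}^2$ we have
\[
 \int_{P_0(\Q)\bs G(\A)}\Phi_m\,f(t,V)\,dg
 =\frac12\int\sum_xf(|x|_g,V(g))\,d\mu ,
\]
where $x$ runs over the primitive vectors of $\Lambda_g\cap\fu$ with
$\xi(x)=m$. In particular
\begin{equation}\label{eq:back}
 \int f(\lambda,V)\,d\mu\leq\int_{P_0(\Q)\bs G(\A)}|\varphi_Z|^2f(t,V)\,dg .
\end{equation}
\end{lemma}
\begin{proof}
The functions $t$ and $V$ are left $U(\A)$-invariant, and $U$ centralizes
$\fz$. So we may replace $\Phi_m(g)$ by
\[
 \int_{[U]}\Phi_m(ug)\,du=\frac12\sum_x\sum_{\xi(x)=m}|\varphi^\xi(g)|^2,
\]
where $x$ runs over the generators of $\Lambda_g\cap\fz$. Now replace $g$ by
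$\delta g$ and sum over $\delta\in P_0(\Q)\bs Q(\Q)$. The lines
$\Ad(\delta)^{-1}\fz$ run once through the rational lines of $\fu$. Moreover
$t(\delta g)$ is the length of a primitive vector of $\Lambda_g$ on this line,
and $V(\delta g)=V(g)$. This proves the identity. For \eqref{eq:back}, take
$m=0$ and keep only one pair $\pm x$ of shortest vectors.
\end{proof}

\subsection{The key inequality}
The Eisenstein series for $P$ shows that $|\varphi_Z|^2t^{-\sigma}$ is
integrable over $P(\Q)\bs G(\A)$ when $\sigma>2\kappa+3$. We now gain a full
unit in $\sigma$.

\begin{prop}\label{prop:key}
For $\ep>0$ and $\sigma>2\kappa+2$ we have
\[
 \int\lambda^{-2-\ep}V^{-\kappa-\ep}\,d\mu<\infty,\qquad
 \int_{P(\Q)\bs G(\A)}|\varphi_Z|^2\,t^{-\sigma}h^{-\kappa}\,dg<\infty .
\]
\end{prop}
\begin{proof}
We may assume $\sigma=2\kappa+2+3\ep$, so that
$t^{-2-\ep}V^{-\kappa-\ep}=t^{-\sigma}H^{-\kappa-\ep}$. For $T\geq1$ put
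\begin{align}
 I_T&:=\int_{P_0(\Q)\bs G(\A)}|\varphi_Z|^2\,t^{-2-\ep}V^{-\kappa-\ep}\,
 1_{t\leq T}\,dg\notag\\
 &\phantom{:}=\int_{P(\Q)\bs G(\A)}|\varphi_Z|^2\,t^{-\sigma}1_{t\leq T}
 \sum_{\delta\in P_0(\Q)\bs P(\Q)}H(\delta g)^{-\kappa-\ep}\,dg .
 \label{eq:IT}
\end{align}
We have $|\varphi_Z(g)|^2\leq\int_{[Z]}|\varphi(zg)|^2dz$ and
$1_{t\leq T}\leq T/t$. Hence $I_T$ is finite by (E1).

A lattice of rank two with minimum $\lambda$ has $O((r/\lambda)^2)$ nonzero
vectors of length at most $r$. So the sum of $|x|^{-2-\ep}$ over its nonzero
vectors of length at most $T$ is $\ll\lambda^{-2-\ep}1_{\lambda\leq T}$. By
Lemma~\ref{lem:unfold},
\begin{equation}\label{eq:short}
 I_T\leq c_1\int\lambda^{-2-\ep}V^{-\kappa-\ep}\,1_{\lambda\leq T}\,d\mu ,
\end{equation}
where $c_1$ depends only on $\ep$.

Let $R\geq1$. The part of this integral where $V\leq R\lambda^2$ is at most
\[
 B_R:=R^{1+\ep/2}\int V^{-\kappa-1-3\ep/2}\,d\mu ,
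\]
which is finite by \eqref{eq:mu}. To the part where $V>R\lambda^2$ we apply
\eqref{eq:back}. It is at most
\[
 \int_{P(\Q)\bs G(\A)}|\varphi_Z|^2\,t^{-\sigma}1_{t\leq T}
 \sum_{H(\delta g)>R}H(\delta g)^{-\kappa-\ep}\,dg .
\]
By Lemma~\ref{lem:count}(2) with $\ep/2$ in place of $\ep$, and then by
Lemma~\ref{lem:count}(1),
\begin{align*}
 \sum_{H(\delta g)>R}H(\delta g)^{-\kappa-\ep}
 &\ll R^{-\ep/2}h(g)^{-\kappa+\frac14}\ll R^{-\ep/2}h(g)^{-\kappa-\ep}\\
 &\leq R^{-\ep/2}\sum_\delta H(\delta g)^{-\kappa-\ep}.
\end{align*}
Comparing with \eqref{eq:IT} and \eqref{eq:short}, we find
\[
 I_T\leq c_1B_R+c_2R^{-\ep/2}I_T ,
\]
where $c_2$ is independent of $R$ and $T$.

Fix $R$ with $c_2R^{-\ep/2}\leq\frac12$. Since $I_T$ is finite, we get
$I_T\leq2c_1B_R$ for all $T$. Now let $T\to\infty$. The first assertion
follows from \eqref{eq:back}. The second follows from \eqref{eq:IT}, because
$h^{-\kappa}\ll h^{-\kappa-\ep}$.
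\end{proof}

\section{A lower bound}\label{s:lower}

We now show that Proposition~\ref{prop:key} is sharp, even on a region that
stays away from the cusps of $M^1$.

\begin{prop}\label{prop:lower}
Let $\eta>0$. Let $\mathcal R_T\subset P(\Q)\bs G(\A)$ be the set where
$T^{1-\eta}\leq t\leq T$ and $h\geq T^{-\eta}$. Then for large $T$ we have
\[
 \int_{\mathcal R_T}|\varphi_Z|^2\,dg\gg T^{2\kappa+2-\eta}.
\]
\end{prop}
\begin{proof}
Let $|\xi|_g$ be the norm dual to $|\cdot|_g$ on $\fu(\R)$. Write
$\xi(\Lambda_g\cap\fu)=c(g,\xi)\Z$ with $c(g,\xi)>0$. The lattice
$\Lambda_g\cap\ker\xi$ has covolume $V(g)|\xi|_g/c(g,\xi)$.

There is an integer $L\geq1$ such that $\varphi$ is right invariant under
$\exp(x)$ for every nilpotent $x\in L\hat\Lambda$. Thus
$\varphi^\xi(g)\neq0$ implies $c(g,\xi)\in L^{-1}\Z$. By Minkowski's theorem
we then have $\lambda^2\ll V|\xi|_g$.

The first derivatives of $\varphi$ are bounded, so Parseval's identity gives
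$\sum_\xi|\xi|_g^2|\varphi^\xi(g)|^2\ll1$. Hence
\[
 \mu(V\leq X,\ |\xi|_g>R)\ll R^{-2}X^{\kappa+1}.
\]
Take for $R$ a large constant, and then take for $X$ a small constant multiple
of $T^2$. From \eqref{eq:mu} we obtain
\[
 \mu(V\leq T^2,\ \lambda\leq T)\gg T^{2\kappa+2}.
\]

Let $\theta>0$ be small. Proposition~\ref{prop:key} with $\ep=\theta/3$ shows
that the part with $\lambda<T^{1-\theta}$ has measure
\[
 \ll T^{(1-\theta)(2+\ep)+2\kappa+2\ep}\leq T^{2\kappa+2-\theta}.
\]
On the remaining part $V/\lambda^2\leq T^{2\theta}$. Therefore \eqref{eq:back}
and Lemma~\ref{lem:count}(2) give
\[
 T^{2\kappa+2}\ll\int|\varphi_Z|^2\,\mathcal N(g,T^{2\theta})\,dg
 \ll T^{(2\kappa+2)\theta}\int|\varphi_Z|^2\,h^{-\kappa+\frac14}\,dg ,
\]
where both integrals are over the set $T^{1-\theta}\leq t\leq T$ in
$P(\Q)\bs G(\A)$.

Put $\theta':=4(2\kappa+4)\theta$. By Proposition~\ref{prop:key} with
$\sigma=2\kappa+2+\theta$, the subset $h<T^{-\theta'}$ contributes
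\[
 \ll T^{(2\kappa+2)\theta-\theta'/4+\sigma}=T^{2\kappa+2-\theta}
\]
to the right side. On its complement
$h^{-\kappa+1/4}\leq T^{\kappa\theta'}$. The proposition follows when $\theta$
is small enough in terms of $\eta$.
\end{proof}

\section{Proof of the main theorems}\label{s:proof}

Let $\varphi$ again be a nonzero quaternionic cusp form. By
Proposition~\ref{prop:constant} the results of \S\ref{s:RS} and
\S\ref{s:lower} apply to it.

\begin{proof}[Proof of Theorem~\ref{th:FJ}]
If $t(g)\leq2T$, then by Lemma~\ref{lem:count}(1) some $\delta\in P(\Q)$
satisfies $V(\delta g)\leq4c_0T^2$. So \eqref{eq:Phi} gives
\[
 T^{2\kappa+3}\langle\varphi_m,\varphi_m\rangle_T\ll
 \int_{P_0(\Q)\bs G(\A)}\Phi_m\,1_{t\leq2T}\,1_{V\leq4c_0T^2}\,dg .
\]
We apply Lemma~\ref{lem:unfold}. The vectors $x\in\Lambda_g\cap\fu$ with
$\xi(x)=m$, if there are any, form a coset of $\Lambda_g\cap\ker\xi$. The
number of them with $|x|_g\leq2T$ is
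\[
 \ll1+(T/\lambda)^2\ll1+(T/\lambda)^{2+\ep},
\]
uniformly in $m$. By \eqref{eq:mu} and Proposition~\ref{prop:key}, the
integral is therefore
\[
 \ll\mu(V\leq4c_0T^2)+\int\Bigl(\frac T\lambda\Bigr)^{2+\ep}
 \Bigl(\frac{T^2}V\Bigr)^{\kappa+\ep}d\mu\ll T^{2\kappa+2+3\ep}.
\]
This is the required bound. An exponent below $-1$ for $m=0$ would contradict
Proposition~\ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(1) Write $S(T):=\sum_{\|w\|\leq T}A(w)$. Let $y$ lie in a small neighborhood
of $1$ in $M^1(\R)$ and let $T^2\leq t\leq2T^2$. Since $K_\ell$ is positive
and decreasing, \eqref{eq:parseval} is $\gg T^{-4\ell-4}S(T)$. We integrate
over $y$ and $t$ and apply Theorem~\ref{th:FJ} with $m=0$. This yields
\begin{equation}\label{eq:upper}
 S(T)\ll T^{4\ell+2+\ep}.
\end{equation}

For the lower bound we use Proposition~\ref{prop:lower} with $T^2$ in place of
$T$. The set $\mathcal R_{T^2}$ has volume $\ll T^{2(2\kappa+3)}$. So there
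are $t\in[T^{2-2\eta},T^2]$ and $y\in M^1(\R)$ with $h(y)\geq T^{-2\eta}$ for
which \eqref{eq:parseval} is $\gg T^{-2-2\eta}$.

By Lemma~\ref{lem:count}(3) and Lemma~\ref{lem:positive}(1) we may choose $y$
so that $|\langle y^{-1}w,r_0\rangle|\gg T^{-2\eta}\|w\|$ for all $w>0$.
Hence there are constants $c,b>0$, with $b$ independent of $\eta$, such that
\[
 \sum_{w>0}A(w)\,K_\ell\bigl(c\,\|w\|\,T^{-1-2\eta}\bigr)^2
 \gg T^{4\ell+2-b\eta}.
\]

We now use \eqref{eq:upper} and the bound $K_\ell(x)\ll x^{-\ell}e^{-x/2}$.
The terms with $\|w\|>T^{1+3\eta}$ contribute $O(1)$. The terms with
$\|w\|\leq T^{1-b'\eta}$ contribute
\[
 \ll T^{2\ell(1+2\eta)+(2\ell+2)(1-b'\eta)+\eta},
\]
which is negligible if $b'$ is large in terms of $b$ and $\ell$. For the other
terms the Bessel factor is $\ll T^{O(\eta)}$. We conclude that
$S(T^{1+3\eta})\gg T^{4\ell+2-O(\eta)}$. Since $\eta$ is arbitrarily small,
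(1) is proved.

(2) For real $s$ put $\sigma:=2s-2\ell+2\kappa+1$ and
\[
 \mathcal I(s):=\int_{P(\Q)\bs G(\A)}|\varphi_Z|^2\,t^{-\sigma}\,dg .
\]
By Proposition~\ref{prop:key} and Lemma~\ref{lem:count}(1) this integral is
finite for $s>\ell+\frac12$. By Proposition~\ref{prop:lower} it is infinite
for $s<\ell+\frac12$.

We insert \eqref{eq:parseval} into \eqref{eq:measure} and unfold the sum over
each $\Gamma$-orbit. Then we substitute $x=t^{-1/2}y^{-1}w$, so that
$t^{-2s}=|q(x)/q(w)|^s$. The vector $x$ runs over the open orbit $\Omega(w)$
of $w$ under $\R_{>0}\times M^1(\R)$. By Lemma~\ref{lem:positive}(3), the
measure $dy\,dt/t$ becomes a positive multiple of $|q(x)|^{-\dim W/4}dx$. The
multiple depends only on the orbit, and there are finitely many orbits. Thus
\[
 \mathcal I(s)\asymp\sum_{w>0\bmod\Gamma}\frac{A(w)}{\#\Gamma_w\,|q(w)|^s}
 \int_{\Omega(w)}|q(x)|^{s-\frac{\dim W}4}
 K_\ell\bigl(2\pi|\langle x,r_0\rangle|\bigr)^2dx .
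\]

The finitely many integrals on the right are positive. So $D(s,\varphi)$
converges for $s>\ell+\frac12$. By Lemma~\ref{lem:positive}(1) and the bound
$|q(x)|\ll\|x\|^4$, these integrals are finite when $s\geq\frac14\dim W$ and
$s>\frac\ell2$. If $4\ell+2>\dim W$, this holds for all $s$ slightly smaller
than $\ell+\frac12$. For such $s$ the series $D(s,\varphi)$ must diverge.

(3) The groups $\Gamma_w$ are finite by Lemma~\ref{lem:positive}(3). Their
orders are bounded, since $\Gamma$ has a torsion-free subgroup of finite
index. So (2) gives $A(w)\ll|q(w)|^{\ell+\frac12+\ep}$. All $c_w$ are right
invariant under one open subgroup, whence $|c_w(1)|^2\ll A(w)$. The case of
general $g_f$ follows by replacing $\varphi$ with its right translate by
$g_f$.
\end{proof}

\end{document}
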